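\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[subsubsection]{Example}}

\makeatletter
\renewcommand{\subsection}{\@startsection%
{subsection}{2}{0mm}{\baselineskip}{-1em}%
{\normalfont\normalsize\bfseries}}
\makeatother

\newenvironment{demo}{\noindent{\it Proof.}}
{\unskip\nobreak\hfill\vrule height6pt width6pt depth0pt\par\medskip}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
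\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\ctens}{\mathbin{\hat\otimes}}
\newcommand{\isom}{\xrightarrow{\sim}}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\sEnd}{\mathit{End}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Short Proof of Frobenius Descent\\ for Arithmetic $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Frobenius descent on quasi-smooth formal
  schemes, for arbitrary modules and coefficient rings. A single
  congruence between partial divided powers defines the action of the
  operators of level $m+s$ on a Frobenius pullback, and shows that
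  this action is unitriangular modulo a topologically nilpotent
  ideal. The finiteness of Frobenius, previously a hypothesis, turns
  out to be automatic. For the uncompleted rings of operators we
  determine exactly when descent holds.
\end{abstract}

\section*{Introduction}

This paper concerns Berthelot's Frobenius descent theorem
\cite[2.3.6, 4.1.3]{B2}, according to which pullback by a lifting
$F:\cX\to\cX'$ of the relative $p^s$th power Frobenius is an
equivalence from arithmetic $\D$-modules of level $m$ on $\cX'$ to
those of level $m+s$ on $\cX$. Berthelot proved it for smooth
morphisms. Crew \cite[Theorems 4.5.2--4.5.4]{Cr} extended it to
quasi-smooth morphisms of locally noetherian formal schemes, which
need not be of finite type, assuming that the relative Frobenius is
finite.

Crew's proof refers to Berthelot's, which is by faithfully flat
descent. After constructing the functor, one shows that the maps
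induced by $F$ on suitable divided power neighborhoods of the
diagonals are finite and locally free. One then extracts a descent
datum from a stratification, and descends in turn the module, the
stratification and the cocycle condition (see the summary in
\cite[2.2]{B3}). As a consequence Berthelot finds that the ring of
level $m+s$ is locally a matrix ring over the ring of level $m$
\cite[2.5.2, 4.1.2]{B2}, an isomorphism made explicit by Garnier
\cite{Ga}. For crystals there is also a site-theoretic proof, due to
Li \cite[\S4]{Li}.

The idea of going the other way, from matrix rings to descent, is not
new. It is the usual method for Grothendieck's operators in
characteristic $p$ \cite{ABL}. Closest to this paper is a remark of
Dodd \cite[before Theorem 4.25]{Do}, made for levels $0$ and $1$ on a
smooth formal scheme: once the bimodule $F^*\hD^{(0)}$ has been
constructed, descent in characteristic $p$ implies descent on the
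formal scheme. We follow that outline. Our simplification is that no
descent theorem is needed in characteristic $p$ either, because the
calculation that constructs the bimodule already proves the
theorem. With $q=p^s$, let $\xi_i$ be the usual generators of the
diagonal ideal of $\cX$, and $\eta_i$ the pullbacks of those of
$\cX'$. The calculation is the congruence
\[
  \eta^{\{K\}_m}\equiv\xi^{\{qK\}_{m+s}}
\]
modulo the ideal along which $F$ lifts Frobenius. Multiplying by
$(t+\xi)^L$ and reading off coefficients gives
\[
  \partial^{\ab{qK+H}}(t^L\tens1)\equiv
  \binom LH t^{L-H}\tens\partial'^{\ab K}\qquad(H,L<q).
\]
This matrix is unitriangular, so a geometric series inverts the action
map modulo any power of $p$. The functor, and its form in
characteristic $p$, are Berthelot's \cite[\S2.2]{B2}; what we have not
seen elsewhere is this deduction of the theorem from them. It uses no
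descent data, no flatness of maps between divided power envelopes, and
no Cartier descent or $p$-curvature. It treats all levels and all
coefficient rings at once.

In \S\ref{sec:geometry} we show that $\O_\cX$ is locally free over
$\O_{\cX'}$ on the monomials $t^L$, $L<q$. For smooth morphisms this
is classical. In general it removes Crew's finiteness hypothesis, and
answers the question at the end of \cite[\S2.2]{Cr}. It is an adic
analogue of the theorem that a formally \'etale map of noetherian
$\mathbb{F}_p$-algebras has bijective relative Frobenius, for which
see Datta and Olander \cite{DO} and the independent work of
Carvajal-Rojas and St\"abler cited there. Section \ref{sec:operators}
recalls the construction of the rings of operators, which is all that
we take from \cite{Cr}. The proof itself is in \S\ref{sec:descent}.

One statement needs a correction. Berthelot's theorem for the
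\emph{uncompleted} rings assumes that $p$ is nilpotent. Theorem 4.5.2
of \cite{Cr} and the uncompleted half of Theorem 4.5.4 omit this
assumption, and are false without it (example \ref{ex:kummer}). Our
theorem \ref{thm:descent} proves the completed statements with no
restriction, and the uncompleted ones in every case in which they are
true.

\bigskip
\noindent\textit{Notation and Conventions.}
Formal schemes are locally noetherian formal $\bZ_p$-schemes, so that
$p$ is topologically nilpotent. Formal smoothness of topological rings
is tested on continuous maps to discrete rings. Divided powers are
always compatible with those of $(p)$. Modules are arbitrary sheaves
of modules, and are left modules unless we say otherwise. For
$H,L\in\bN^d$, the inequalities $H\le L$ and $L<q$ are meant entry by
entry.

\section{Coordinates and Frobenius}
\label{sec:geometry}

\subsection{Quasi-smooth morphisms.}
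\label{sec:quasi-smooth}

A morphism $\cX\to\cS$ is \emph{quasi-smooth} if it is formally smooth
and $\cX\times_\cS\mathcal{T}$ is noetherian for every noetherian
formal $\cS$-scheme $\mathcal{T}$. Suppose $\cX=\Spf A$ and
$\cS=\Spf R$. Then $C=A\ctens_RA$ is noetherian. If $I$ is the kernel
of $C\to A$, the module $I/I^2$ of continuous differentials is finite
and projective. We call $t_1,\ldots,t_d\in A$ \emph{coordinates} if
the elements $\xi_i=1\tens t_i-t_i\tens1$ form a basis of
$I/I^2$. Coordinates exist locally, and we call $d$ the
\emph{relative dimension}.

The $\xi_i$ generate $I/I^{n+1}$ as an ideal, and $C/I^{n+1}$ as an
algebra over $A\tens1$. Moreover $A$ is formally \'etale over
$R[T_1,\ldots,T_d]$ via $T_i\mapsto t_i$. Indeed a lifting across a
square-zero ideal exists over $R$, and there is exactly one continuous
derivation that corrects its values on the $t_i$.

We use one theorem of Grothendieck: \emph{a formally smooth continuous
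  homomorphism of adic noetherian rings is flat}. This is
\cite[$0_{IV}$ 19.7.1]{EGA} applied at the maximal ideals of the
target, all of which are open. In particular $A$ is flat over $R$.

\subsection{Liftings of Frobenius.}
\label{sec:setup}

The following data are fixed from now on. Let $m\ge0$, $s\ge1$ and
$q=p^s$. Let $(\fa,\fb,\alpha)$ be an $m$-PD-structure on $\cS$ with
$p\in\fa$. We may replace $\fb$ by $\fb+p\O_\cS$, and then the
hypothesis is that $(\fb,\alpha)$ is a PD-ideal with
\begin{equation}
  \label{eq:base}
  p\in\fb\subseteq\fa,\qquad a^{p^m}\in\fb\quad\text{for all }a\in\fa.
\end{equation}
Since $b^p=p!\,\alpha_p(b)$ for $b\in\fb$, locally some power of $\fa$
lies in $p\O_\cS$. A subscript $0$ denotes reduction modulo $\fa$. Let
$\cX$ and $\cX'$ be quasi-smooth over $\cS$, with $\cX'_0$ the base
change of $\cX_0$ by the $q$th power map of $\cS_0$, and let
$F:\cX\to\cX'$ be an $\cS$-morphism lifting the relative
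Frobenius. As $F$ is a homeomorphism, we regard all sheaves as living
on one space.

In the affine case we write $\cX'=\Spf A'$, and also use $F$ for the
map $A'\to A$. Then $A'_0=R_0\ctens_{R_0}A_0$, and
$F(r\tens a)=ra^q$ modulo $\fa$. Given coordinates $t_i$ of $A$, we
choose liftings $t'_i\in A'$ of the $1\tens t_i$. They are coordinates
of $A'$, by base change and Nakayama's lemma, and
\begin{equation}
  \label{eq:Ft}
  F(t'_i)\equiv t_i^q\pmod{\fa A}.
\end{equation}

\begin{lemma}\label{lemma:basis}
  The monomials $t^L$ with $L<q$ are a basis of $A$ over $A'$. If $J'$
  is an ideal of definition of $A'$, then $J'A$ is an ideal of
  definition of $A$.
\end{lemma}
\begin{demo}
  Suppose first that $\fa=0$. Put $G=A'[T]/(T_i^q-t'_i)$, and let
  $u:G\to A$ extend $F$ by $T_i\mapsto t_i$. Let $w:A\to G$ be
  $a\mapsto1\tens a$. Both $uw$ and $wu$ are $q$th power maps, so $u$
  is bijective on spectra. The ideal $J'A$ contains the $q$th powers
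  of the elements of the open ideal $w^{-1}(J'G)$, so it is an ideal
  of definition. Now $G$ is formally \'etale over $R[T]$, by base
  change from $A'$, and so is $A$. Therefore $u$ is formally \'etale,
  hence flat, hence faithfully flat.

  Let a bar denote reduction modulo a power of $J'$. The ring
  $\bar A\tens_{\bar G}\bar A$ is a quotient of $C$, so it is
  noetherian. Its diagonal ideal is generated by elements
  $1\tens a-a\tens1$ whose $q$th powers vanish. This ideal is thus
  nilpotent, and since $u$ is formally unramified it is zero. So
  $\bar u$ becomes bijective after the faithfully flat base change
  $\bar G\to\bar A$, and is itself bijective. Passing to the limit
  shows that $u$ is bijective, which is the assertion.

  In general, the map $(A')^{q^d}\to A$ given by the $t^L$ is now
  bijective modulo $\fa$. It is surjective because both sides are
  $\fa$-adically complete. Its kernel $Z$ satisfies $Z=\fa Z$ because
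  $A$ is flat over $R$, so $Z=0$ by Nakayama's lemma. Finally
  $J'A+\fa A$ is open and $J'A$ contains a power of $\fa A$, so $J'A$
  is open.
\end{demo}

\section{Divided Powers and Differential Operators}
\label{sec:operators}

This section only recalls definitions and their formal properties,
following \cite[\S\S1--2]{B1} and \cite[\S\S3.2, 3.3, 4.3]{Cr}. The
level $l$ will later be $m$ or $m+s$.

\subsection{Partial divided powers.}

By a \emph{PD-ring} we mean an $R$-algebra with a PD-ideal
$(\fj,\gamma)$ such that the structure map is a PD-morphism from
$(R,\fb,\alpha)$. Since $p\in\fj$, the elements $x$ with
$x^{p^l}\in\fj$ form an ideal, which is an $l$-PD-ideal. For such $x$
one sets
\[
  x^{\{k\}_l}=x^r\gamma_j(x^{p^l}),\qquad k=p^lj+r,\quad0\le r<p^l.
\]
These operations commute with PD-morphisms. By \cite[1.3.6]{B1} they
satisfy
\begin{equation}
  \label{eq:rules}
  \begin{gathered}
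    (zx)^{\{k\}}=z^kx^{\{k\}},\qquad
    x^{\{i\}}x^{\{j\}}=c_{ij}\,x^{\{i+j\}},\\
    (x+y)^{\{k\}}=\sum_{i+j=k}c'_{ij}\,x^{\{i\}}y^{\{j\}},
  \end{gathered}
\end{equation}
where the constants $c_{ij},c'_{ij}\in\bZ_{(p)}$ depend only on $i$,
$j$ and $l$.

\subsection{The ring $\D^{(l)}_{\cX/\cS}$.}

Let $P^n$ be the ring of principal parts of level $l$ and order $n$,
that is, the truncated $l$-PD-envelope of $I\subset C$ compatible with
$\alpha$. It has a left and a right $A$-algebra structure. We add
$\fb P^n$ to its canonical PD-ideal, and do the same for
$P^n\tens_AP^{n'}$. The construction \cite[1.5.3, \S2.1]{B1} provides
the following.
\begin{itemize}
\item $P^n$ is a PD-ring and a $C/I^{n+1}$-algebra, and
  $x^{p^l}\in\fj$ for $x\in I$. For the left structure it is free on
  the $\xi^{\{K\}_l}=\prod_i\xi_i^{\{k_i\}_l}$ with $|K|\le n$, and
  $\xi^{\{K\}_l}=0$ for $|K|>n$.
\item $P^n\tens_AP^{n'}$ is a PD-ring, and the maps from its two
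  factors are PD-morphisms. So are the truncations $P^{n+1}\to P^n$,
  and so is the map $\delta:P^{n+n'}\to P^n\tens_AP^{n'}$ that extends
  $a\tens b\mapsto(a\tens1)\tens(1\tens b)$.
\end{itemize}
Concretely, let $A\ab{y}$ be the ordinary divided power polynomial
ring in $d$ variables. Then $P^n$ is the truncation of
$A\ab{y}[\xi]/(\xi_i^{p^l}-y_i)$ above degree $n$ in $\xi$, and $\fj$
is generated by $\fb$ and the $\gamma_j(y_i)$ for $j>0$. The tensor
product is a truncation of the same ring in $2d$ variables.

The $P^n$ define sheaves $\cP^n$. The ring $\D^{(l)}_{\cX/\cS}$ is the
union of their duals for the left structure, with the product
$QQ'=Q\circ(1\tens Q')\circ\delta$. Locally it has the basis
$\partial^{\ab K}$, $K\in\bN^d$, dual to the $\xi^{\{K\}_l}$.

A $\D^{(l)}_{\cX/\cS}$-module structure on an $\O_\cX$-module $M$ is
recorded by its Taylor maps
\[
  \theta_n:M\to M\tens_{\O_\cX}\cP^n,\qquad
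  \theta_n(x)=\sum_{|K|\le n}\partial^{\ab K}x\tens\xi^{\{K\}_l}.
\]
A family of additive maps $\theta_n$ compatible with truncation arises
in this way if and only if
\begin{equation}
  \label{eq:taylor}
  \theta_0=\mathrm{id},\qquad
  \theta_n(ax)=\theta_n(x)(1\tens a),\qquad
  (1\tens\delta)\theta_{n+n'}=(\theta_n\tens1)\theta_{n'}.
\end{equation}
These are the module axioms in dual form \cite[2.3.2]{B1}. For
instance, pairing the last one with $Q$ and $Q'$ gives
$(QQ')x=Q(Q'x)$.

\subsection{Coefficients and completion.}

A $\D^{(l)}_{\cX/\cS}$-module structure on a commutative
$\O_\cX$-algebra $\cB$ is \emph{compatible} if its Taylor maps are
ring homomorphisms. Then
$\D^{(l)}_{\cB/\cS}=\cB\tens_{\O_\cX}\D^{(l)}_{\cX/\cS}$ is a ring. A
module over it is a $\cB$-module with Taylor maps that satisfy
\eqref{eq:taylor} and the Leibniz rule
\begin{equation}
  \label{eq:leibniz}
  \theta_n(bx)=\theta_n(b)\theta_n(x)\qquad(b\in\cB).
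\end{equation}
An ideal $J\subseteq\O_\cX$ is \emph{bilateralising} if
$J\D^{(l)}_{\cX/\cS}=\D^{(l)}_{\cX/\cS}J$, in which case
$J\D^{(l)}_{\cB/\cS}$ is a two-sided ideal. The completed ring is
\[
  \hD^{(l)}_{\cB/\cS}=\varprojlim_J\D^{(l)}_{\cB/\cS}/J\D^{(l)}_{\cB/\cS},
\]
the limit being over the cofinal family of bilateralising ideals of
definition. The rings without coefficients are the case $\cB=\O_\cX$.

\section{Descent}
\label{sec:descent}

We now use level $m+s$ on $\cX$ and level $m$ on $\cX'$. Objects
attached to $\cX'$ carry a prime.

\subsection{The homomorphism $\Phi$.}

We begin in the affine situation of \S\ref{sec:setup}. Let
$\Fil^k\subseteq P^n$ be the span of the $\xi^{\{K\}_{m+s}}$ with
$|K|\ge k$. By \eqref{eq:rules} these are ideals with
$\Fil^k\Fil^{k'}\subseteq\Fil^{k+k'}$. The ideal $\Fil^1$ contains the
image of $I$, and $\Fil^{n+1}=0$. Put
\[
  \eta_i=1\tens F(t'_i)-F(t'_i)\tens1\in P^n.
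\]

\begin{lemma}\label{lemma:congruence}
  We have $\eta_i^{p^m}\in\fj$ for all $i$, and for all $K\in\bN^d$
  \[
    \eta^{\{K\}_m}\equiv\xi^{\{qK\}_{m+s}}\pmod{\fa\Fil^{|K|}}.
  \]
  In particular $\eta^{\{K\}_m}=0$ when $|K|>n$.
\end{lemma}
\begin{demo}
  It suffices to treat one index at a time, and we omit it. Since
  $1\tens t=t+\xi$ and $p\in\fa$, \eqref{eq:Ft} gives
  \[
    \eta=\xi^q+\sum_\mu a_\mu x_\mu,\qquad a_\mu\in\fa,\quad x_\mu\in\Fil^1.
  \]
  Raise this to the power $p^m$. The mixed terms have coefficients
  divisible by $p$, so \eqref{eq:base} gives
  \[
    \eta^{p^m}=\xi^{qp^m}+h,\qquad h\in\fb\Fil^{p^m}.
  \]
  This element lies in $\fj$. The identity
  $\gamma_e(bx)=\alpha_e(b)x^e$ for $b\in\fb$ and the addition formula
  for $\gamma$ show that $\gamma_e(h)\in\fb\Fil^{ep^m}$ for
  $e>0$. Also $\gamma_e(\xi^{qp^m})=\xi^{\{eqp^m\}_{m+s}}$ lies in
  $\Fil^{ep^m}$. If $k=p^mj+r$ with $0\le r<p^m$, then modulo
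  $\fa\Fil^k$
  \[
    \eta^{\{k\}_m}=\eta^r\sum_{e=0}^j\gamma_{j-e}(\xi^{qp^m})\gamma_e(h)
    \equiv\xi^{qr}\gamma_j(\xi^{qp^m})=\xi^{\{qk\}_{m+s}},
  \]
  as required.
\end{demo}

\begin{prop}\label{prop:Phi}
  There is a unique ring homomorphism $\Phi:P'^n\to P^n$ that extends
  $F\ctens F$ and satisfies $\Phi(x^{\{k\}_m})=\Phi(x)^{\{k\}_m}$ for
  all $x\in I'$ and $k\ge0$. It commutes with truncation, and
  $\delta\Phi=(\Phi\tens\Phi)\delta'$.
\end{prop}
\begin{demo}
  We must set $\Phi(a'\xi'^{\{K\}_m})=F(a')\eta^{\{K\}_m}$ for
  $a'\in A'$ and $|K|\le n$. By the lemma this formula then holds for
  all $K$. So $\Phi$ commutes with truncation, and it is
  multiplicative by \eqref{eq:rules}. It agrees with $F\ctens F$ on
  $A'\tens1$ and on the $\xi'_i$, which generate
  $C'/I'^{n+1}$. The image in $P'^n$ of any $x\in I'$ is a linear
  combination of the $\xi'_i$, so \eqref{eq:rules} gives
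  $\Phi(x^{\{k\}_m})=\Phi(x)^{\{k\}_m}$.

  The last identity is clear on $A'\tens1$. We have
  $\delta'(\xi'_i)=\xi'_i\tens1+1\tens\xi'_i$ and
  $\delta(\eta_i)=\eta_i\tens1+1\tens\eta_i$, and $\delta$, $\delta'$
  are PD-morphisms. By \eqref{eq:rules}, both sides therefore send
  $(\xi'_i)^{\{k\}_m}$ to
  $\sum_{e+j=k}c'_{ej}\,\eta_i^{\{e\}_m}\tens\eta_i^{\{j\}_m}$. Thus
  they agree on a set of ring generators.
\end{demo}

By uniqueness these maps patch to homomorphisms
$\Phi:\cP'^n\to\cP^n$. Uniqueness also shows that they are the ones
induced by the PD-morphism of \cite[2.2.2]{B2}, so the functor we now
define is that of \cite{B2} and \cite{Cr}.

Let $M$ be a $\D^{(m)}_{\cX'/\cS}$-module with Taylor maps
$\theta'_n$. On $F^*M=\O_\cX\tens_{\O_{\cX'}}M$ we put
\begin{equation}
  \label{eq:pullback}
  \theta_n(a\tens x)=(1\tens\Phi)(\theta'_nx)\cdot(1\tens a)
  \ \in\ M\tens_{\O_{\cX'}}\cP^n=F^*M\tens_{\O_\cX}\cP^n.
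\end{equation}
This is well defined because $\Phi(1\tens a')=1\tens F(a')$, and the
first two conditions of \eqref{eq:taylor} are evident. The two sides
of the third are linear for the rightmost $\O_\cX$-structure, so it
suffices to compare them on $1\tens x$. By the proposition, they are
then the images under $1\tens\Phi\tens\Phi$ of the two sides of the
same condition for $M$. Hence $F^*M$ is a
$\D^{(m+s)}_{\cX/\cS}$-module, functorially in $M$.

Since $\Phi$ is multiplicative, \eqref{eq:pullback} preserves the rule
\eqref{eq:leibniz}. So if $\cB$ is an $\O_{\cX'}$-algebra with a
compatible structure of level $m$, then $F^*\cB$ has one of level
$m+s$, and $F^*$ takes $\D^{(m)}_{\cB/\cS}$-modules to
$\D^{(m+s)}_{F^*\cB/\cS}$-modules.

\subsection{The homomorphism $\rho$.}

Fix such an algebra $\cB$, and abbreviate
\[
  \cC=F^*\cB,\qquad\D'=\D^{(m)}_{\cB/\cS},\qquad
  \D=\D^{(m+s)}_{\cC/\cS},\qquad N=F^*\D'.
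\]
By functoriality the left action of $\D$ on $N$ commutes with the
right action of $\D'$. It is therefore a ring homomorphism
\[
  \rho:\D\to\cE:=\sEnd_{\D'}(N),
\]
and $\rho$ is $\cC$-linear when $\cC$ acts on the values of an
endomorphism.

\begin{prop}\label{prop:rho}
  If $J\subseteq\O_\cX$ is an ideal that locally contains a power of
  $p$, then $\rho$ induces a bijection $\D/J\D\to\cE/J\cE$.
\end{prop}
\begin{demo}
  We work in coordinates. By lemma \ref{lemma:basis}, $N$ is a free
  right $\D'$-module on the $t^L\tens1$ with $L<q$. It is also a free
  left $\cC$-module on the $1\tens\partial'^{\ab K}$ with
  $K\in\bN^d$. So $\cE$ has a $\cC$-basis $e_{L,K}$, where $e_{L,K}$
  sends $t^L\tens1$ to $1\tens\partial'^{\ab K}$ and kills the other
  $t^{L'}\tens1$. On the other hand $\D$ has the $\cC$-basis
  $\partial^{\ab{qK+H}}$, with $H<q$ and $K\in\bN^d$.

  For $H<q$ the definition of the partial divided powers gives
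  $\xi^H\xi^{\{qK\}_{m+s}}=\xi^{\{qK+H\}_{m+s}}$. By
  \eqref{eq:pullback} and lemma \ref{lemma:congruence}, modulo $\fa$,
  \begin{align*}
    \theta_n(t^L\tens1)
    &=\sum_K(1\tens\partial'^{\ab K})\tens\eta^{\{K\}_m}(t+\xi)^L\\
    &\equiv\sum_K\sum_{H\le L}\binom LH(t^{L-H}\tens\partial'^{\ab K})
      \tens\xi^{\{qK+H\}_{m+s}}.
  \end{align*}
  Comparing coefficients for large $n$, we find
  \begin{equation}
    \label{eq:triangular}
    \rho(\partial^{\ab{qK+H}})\equiv
    \sum_{H\le L<q}\binom LHt^{L-H}e_{L,K}\pmod{\fa\cE}.
  \end{equation}
  Let $\rho_0:\D\to\cE$ be the $\cC$-linear map defined by the right
  hand side. Its matrix is a direct sum, over $K$, of unitriangular
  blocks of size $q^d$, so $\rho_0$ is bijective. By
  \eqref{eq:triangular} we have $\rho_0^{-1}\rho=1-\nu$, with $\nu$
  linear and $\nu(\D)\subseteq\fa\D$. Locally $J$ contains a power of
  $\fa$, so $\nu$ is nilpotent on $\D/J\D$, and there $1-\nu$ has the
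  inverse $1+\nu+\nu^2+\cdots$.
\end{demo}

\subsection{The descent theorem.}

We need the simplest case of Morita equivalence. Let $\cA$ be a sheaf
of rings, $V$ a right $\cA$-module that is locally free of finite
nonzero rank, and $V^\vee=\sHom_\cA(V,\cA)$. The natural bimodule maps
\[
  V\tens_\cA V^\vee\to\sEnd_\cA(V),\qquad
  V^\vee\tens_{\sEnd_\cA(V)}V\to\cA
\]
are isomorphisms, as one sees locally, where they multiply columns by
rows and rows by columns. Hence $V\tens_\cA-$ is an equivalence from
$\cA$-modules to $\sEnd_\cA(V)$-modules. Given any ring homomorphism
$\O_{\cX'}\to\cA$, lemma \ref{lemma:basis} allows us to take
$V=F^*\cA$. Since $F^*\cA\tens_\cA M=F^*M$, we get an equivalence
\begin{equation}
  \label{eq:morita}
  F^*:\{\cA\text{-modules}\}\isom\{\sEnd_\cA(F^*\cA)\text{-modules}\}.
\end{equation}

We say that a sheaf $M$ is \emph{$p$-power torsion} if it is the union
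of the kernels $M[p^n]$ of the powers of $p$, and \emph{$p$-adically
  complete} if $M\isom\varprojlim M/p^nM$.

\begin{thm}\label{thm:descent}
  Let $F:\cX\to\cX'$ be as in \S\ref{sec:setup}, and let $\cB$ be any
  commutative $\O_{\cX'}$-algebra with a compatible
  $\D^{(m)}_{\cX'/\cS}$-module structure, for example
  $\cB=\O_{\cX'}$.
  \begin{enumerate}
  \item For every $\hD^{(m)}_{\cB/\cS}$-module $M$, the action of
    $\D^{(m+s)}_{F^*\cB/\cS}$ on $F^*M$ extends canonically to the
    completed ring. The functor $F^*$ is an equivalence from the
    category of all $\hD^{(m)}_{\cB/\cS}$-modules to that of all
    $\hD^{(m+s)}_{F^*\cB/\cS}$-modules.
  \item The functor $F^*$ from $\D^{(m)}_{\cB/\cS}$-modules to
    $\D^{(m+s)}_{F^*\cB/\cS}$-modules is an equivalence between the
    full subcategories of $p$-power torsion modules, and also between
    those of $p$-adically complete modules.
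  \item The functor in \textup{(ii)} is an equivalence on all modules
    if and only if $p$ is nilpotent in the stalk $\cB_x$ at every
    point $x$ where the relative dimension is positive. In particular
    it is one when $p$ is locally nilpotent on $\cX$.
  \end{enumerate}
\end{thm}
\begin{demo}
  Every local section of a $\D'$-module $M$ defines locally a map
  $\D'\to M$. By functoriality, the identification
  $N\tens_{\D'}M=F^*M$ is therefore $\D$-linear. In other words, the
  uncompleted functor $F^*$ is the equivalence \eqref{eq:morita} for
  $\cA=\D'$, followed by restriction of scalars along $\rho$.

  (i) Let $J'$ run through the bilateralising ideals of definition of
  $\cX'$. By lemma \ref{lemma:basis}, the ideals $J=J'\O_\cX$ are
  locally cofinal among the ideals of definition of $\cX$. The basis
  $t^L\tens1$ identifies $\cE$ locally with the ring of $q^d\times q^d$
  matrices over $\D'$. Since $JN=\bigoplus_Lt^L\tens J'\D'$, it
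  identifies $J\cE$ with the two-sided ideal of matrices with entries
  in $J'\D'$. By proposition \ref{prop:rho}, $J\D=\rho^{-1}(J\cE)$ is
  two-sided as well, and $\rho$ induces ring isomorphisms
  \[
    \D/J\D\isom\sEnd_{\D'/J'\D'}\bigl(F^*(\D'/J'\D')\bigr).
  \]
  Inverse limits commute with forming matrices of a fixed size, so in
  the limit we obtain a canonical ring isomorphism
  \[
    \hD^{(m+s)}_{F^*\cB/\cS}\isom
    \sEnd_{\hD^{(m)}_{\cB/\cS}}\bigl(F^*\hD^{(m)}_{\cB/\cS}\bigr)
  \]
  extending $\rho$. Now apply \eqref{eq:morita} with
  $\cA=\hD^{(m)}_{\cB/\cS}$.

  (ii) As an abelian sheaf $F^*M$ is locally $M^{q^d}$, so
  \eqref{eq:morita} preserves and reflects both conditions. An action
  of $\D$ on a $p$-power torsion (resp.\ $p$-adically complete) sheaf
  $M$ is a compatible family of actions of the $\D/p^n\D$ on the
  $M[p^n]$ (resp.\ the $M/p^nM$), and linearity of a map is tested on
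  these pieces. The same holds for $\cE$, and
  $\D/p^n\D\isom\cE/p^n\cE$ by proposition \ref{prop:rho}.

  (iii) Restriction along $\rho$ is an equivalence if and only if
  $\rho$ is bijective, since $\rho$ is the value at $\D$ of the unit
  of the adjunction with $\cE\tens_\D-$. Where $d=0$, both $\D$ and
  $\cE$ are $\cC$, and $\rho$ is the identity. Where $p$ is nilpotent
  in $\cB_x$, $\rho_x$ is bijective by proposition
  \ref{prop:rho}. This proves sufficiency.

  Suppose that $d>0$ at $x$ and that $p$ is not nilpotent in
  $\cB_x$. Then $\Lambda=\cC_x[1/p]$ is nonzero, and $\D_x[1/p]$ is
  the ring $\Lambda[\partial_1,\ldots,\partial_d]$ of differential
  polynomials for $d$ commuting derivations of $\Lambda$. Let $\fp$ be
  a minimal prime of $\Lambda$. The kernel of the ring homomorphism
  \[
    \Lambda\to(\Lambda/\fp)[[\xi]],\qquad
    f\mapsto\sum_K\partial^K(f)\,\xi^K/K!
  \]
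  is a prime contained in $\fp$, hence equal to $\fp$. So the
  $\partial_i$ preserve $\fp$, and $\D_x$ maps to
  $(\Lambda/\fp)[\partial_1,\ldots,\partial_d]$. This ring is a
  domain, because its graded ring for the order filtration is one. But
  $\cE_x$ is a matrix ring of size $q^d>1$. Its off-diagonal matrix
  units have square zero and generate the unit ideal, so it has no
  homomorphism to a domain. Thus $\rho_x$ is not bijective.
\end{demo}

\begin{example}\label{ex:kummer}
  The failure in (iii) is easy to see directly. Let $\cS=\Spf\bZ_p$
  and $\fa=\fb=(p)$. Let $\cX$ and $\cX'$ be the $p$-adic completion
  of $\mathbb{G}_m$, with $F(t')=t^q$. On a sheaf of $\bQ$-vector
  spaces, an action of the uncompleted ring of any level is the same
  as an integrable connection. Let $M$ be free over
  $\O_{\cX'}\tens\bQ$ on a generator $e$ with
  $\partial'e=e/(qt')$. A global section $\sum_kc_kt'^ke$ is
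  horizontal only if $(k+1/q)c_k=0$ for all $k\in\bZ$, so $M$ is not
  isomorphic to $\O_{\cX'}\tens\bQ$. However $t^{-1}\tens e$ is a
  horizontal generator of $F^*M$, so that
  $F^*M\simeq F^*(\O_{\cX'}\tens\bQ)$.
\end{example}

\end{document}
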